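\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\err}{err}
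\DeclareMathOperator{\acc}{acc}

\title{From testing to estimation of affine-invariant properties\\ with elementary loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatami and Lovett proved that the distance of a function $\F_p^n\to[R]$ from a testable affine-invariant property can be estimated with a number of queries independent of $n$. Their proof gives no explicit bound. We show that, for every prime $p$, a $q$-query tester with proximity parameter $\eps$ yields an estimator with additive error $2\eps$ that makes $\exp\exp\big((\log (R/\eps))^{q^{O(1)}}\big)$ queries. For Reed--Muller codes of any fixed degree, $\exp\big((\log(1/\eps))^{O(1)}\big)$ queries suffice.

The proof uses neither the inverse theorem for the Gowers norms nor the regularization of polynomial factors. Their place is taken by a decomposition into approximate cocycle extensions, found by a variational argument, and by a sampling theorem for optimization over polynomials.
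\end{abstract}

\section{Introduction}

Property testing began with the linearity test of Blum, Luby and Rubinfeld~\cite{BLR} and the low-degree tests of Rubinfeld and Sudan~\cite{RS}. A tester reads a few values of a function and tells members of a property from functions that are far from it. A distance estimator, in the sense of Parnas, Ron and Rubinfeld~\cite{PRR}, has to say how far an arbitrary function is from the property. Fischer and Newman~\cite{FN} showed that every testable graph property has such an estimator, and Hatami and Lovett~\cite{HL} showed the same for affine-invariant properties. This paper bounds the cost of passing from a tester to an estimator in the affine-invariant setting.

Throughout, $\F=\F_p$ is a fixed prime field, $R\ge2$, and $[R]=\{0,\dots,R-1\}$. Implied constants depend only on $p$, and $\log$ is to base $2$.

\subsection{Testability}

The distance $\dist(f,g)$ of two functions is the fraction of points where they differ. A property $\cP$ of functions $\F^n\to[R]$ is \emph{affine-invariant} if it is closed under composition with the affine bijections of $\F^n$. We assume that $\cP$ has a member in each dimension under discussion. We write $\dist(f,\cP)$ for the distance from $f$ to the nearest member, and call $f$ \emph{$\eps$-far} if $\dist(f,\cP)>\eps$.

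\begin{definition}
Let $q\ge2$, $0<\eps\le1/2$ and $\gamma>0$. A \emph{$(q,\eps,\gamma)$-tester} for $\cP$ is a randomized algorithm that makes at most $q$ queries, together with a threshold $\alpha$. It accepts members of $\cP$ with probability at least $\alpha+\gamma$, and $\eps$-far functions with probability at most $\alpha$. It may be adaptive and may depend on $n$.
\end{definition}

The usual two-sided testers have $\alpha=\gamma=1/3$, and $\cP$ is \emph{testable} if for every $\eps$ it has one with $q$ independent of $n$. The definition also covers proximity-oblivious testers, for which $q$ is fixed and $\gamma$ depends on $\eps$. We call a tester \emph{oblivious} if, for some $k$ and all $n\ge k$, it restricts the input to a random $k$-dimensional affine subspace and then acts independently of $n$.

The systematic study of affine invariance is due to Kaufman and Sudan~\cite{KS}. Higher-order Fourier analysis led to the testability of locally characterized properties~\cite{BFHHL} and to the theorem of~\cite{HL}. Yoshida then characterized the testable properties~\cite{Y14} and the estimable parameters~\cite{Y16}.

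All these results are qualitative. They apply a strong regularity lemma on top of the inverse theorem for the Gowers norms~\cite{BTZ,TZ}. That theorem now has good bounds for $U^k$ when $p\ge k$~\cite{GM,M26}, and for a few small values of $k$ in low characteristic~\cite{GP,M24}. However, the order $k$ needed to analyse a tester grows with $q$, so these bounds do not cover all testers over any one field. We know of no earlier explicit bound for the theorem of~\cite{HL}.

\subsection{Our contribution}

For a sufficiently large constant $c=c(p)$, put
\[
\mathsf{Q}(q,\eps,\gamma)=\exp\exp\Big(\big(\log\tfrac{R}{\eps\gamma}\big)^{q^{c}}\Big).
\]

\begin{theorem}\label{thm:main}
Suppose that an affine-invariant property $\cP$ has a $(q,\eps,\gamma)$-tester. Then there is a non-adaptive algorithm that makes at most $\mathsf{Q}(q,\eps,\gamma)$ queries to $f:\F^n\to[R]$ and, with probability at least $0.99$, outputs $\dist(f,\cP)$ up to an additive error of $2\eps$.
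\end{theorem}

In particular, the set of functions $\delta$-close to a testable property is testable, which is the main theorem of~\cite{HL}. The loss in Theorem~\ref{thm:main} is at most triply exponential in a polynomial of $q$ and $\log\log(R/\eps\gamma)$, and it depends on the property in no other way.

The estimator of~\cite{HL} measures the distance from $\cP$ on a single random subspace. We obtain a bound on the dimension that this requires.

\begin{corollary}\label{cor:natural}
Suppose that the tester in Theorem~\ref{thm:main} is oblivious, with subspaces of dimension $k$, and let $n\ge m\ge\max\{k,\mathsf{Q}(q,\eps,\gamma)\}$. For every $f:\F^n\to[R]$, a random affine injection $A:\F^m\to\F^n$ satisfies $|\dist(f\circ A,\cP)-\dist(f,\cP)|\le4\eps$ with probability at least $0.9$.
\end{corollary}

The motivating example in~\cite{HL} is the distance from cubic polynomials over $\F_2$. For polynomials we prove a much stronger bound. Let $\mathrm{RM}_d$ be the property of being a polynomial of degree at most $d$.

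\begin{theorem}\label{thm:rm}
Let $0<\eps\le1/4$ and $n\ge m\ge(\log(1/\eps))^{2^{O(3^d)}}$. For every $f:\F^n\to\F$, a random affine map $A:\F^m\to\F^n$ satisfies
\[
\Pr\big[\,|\dist(f\circ A,\mathrm{RM}_d)-\dist(f,\mathrm{RM}_d)|>\eps\,\big]\le\eps .
\]
\end{theorem}

So for each fixed $p$ and $d$, the distance from $\mathrm{RM}_d$ can be estimated with a number of queries quasipolynomial in $1/\eps$, at all distances. All our bounds concern queries, not running time, and we do not claim that they are optimal.

\subsection{Proof overview}

The plan of~\cite{FN,HL} is to describe a member of $\cP$ near $f$ by a bounded amount of data, and to show that a description which works on small subspaces can be realized on the whole space. We keep this plan and change both of its steps.

\paragraph{The description.}
In place of a polynomial factor we use a \emph{chain}. This is a sequence $\phi_1,\dots,\phi_\ell:\F^n\to\F^C$ in which the alternating sum of $\phi_i$ over a typical cube is determined by the values of $\phi_1,\dots,\phi_{i-1}$ on that cube. Chains are approximate, finitary versions of the towers of abelian extensions of Host and Kra~\cite{HK} and of nilspace theory~\cite{ACS}.

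Section~\ref{sec:decomp} shows that every bounded function is close in Gowers norm to a function of a chain of quasipolynomial width. The main step finds a function $\psi$ that correlates with a given non-uniform function and whose derivatives all have lower order. Such functions, and the operators that detect them, appear in the qualitative theory of Szegedy~\cite{Sz} and of Candela, Gonz\'alez-S\'anchez and Szegedy~\cite{CGS25}. Our point is that one can be obtained by maximizing a Gowers inner product over three of its arguments. The second-order condition at the maximum gives a spectral gap of $1/2$, and this gap yields the bounds. The use of two edges at one vertex of the cube is modelled on the commutator argument of~\cite{HK}.

\paragraph{The realization.}
We build a chain on $\F^n$ one level at a time. Once the earlier levels are fixed, $\phi_i$ has to solve a system of linear equations indexed by cubes. We show that such a system is almost solvable on $\F^n$ if it is solvable on most small subspaces. (Exact lifting statements of a similar kind are in~\cite{CGS23}.) The solution is determined up to a classical polynomial, which remains to be chosen well.

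This leads to a sampling theorem for optimization over tuples of polynomials (Section~\ref{sec:sampling}), proved by induction on the degree. Linear combinations that do not influence the objective can be chosen at random. For the others, the top-order derivative can be decoded from advice that consists of polynomials of lower degree. The decoding combines ideas of Goldreich and Levin~\cite{GL} and of Bogdanov and Viola~\cite{BV}.

\subsection{Comparison with graph property testing}

For graphs, the tower-type loss of~\cite{FN} was reduced to a double exponential by Gishboliner, Kushnir and Shapira~\cite{GKS}, and recently to a polynomial by Carenini and Seth~\cite{CS}. Like~\cite{CS}, we replace membership in $\cP$ by a penalty built from the tester and optimize over randomized functions.

In the graph case the resulting problem is a dense constraint satisfaction problem on vertex labels, and sampling theorems going back to~\cite{GGR} apply. Here the labels sit on the points of $\F^n$ and the constraints on affine subspaces, which form a vanishing fraction of all tuples of points. This is the reason for Sections~\ref{sec:decomp} and~\ref{sec:sampling}. We do not know whether a polynomial loss is possible for affine-invariant properties.

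\section{Background}

\paragraph{Notation.}
We write $G=\F^n$, and $Z$ denotes a space $\F^C$. A \emph{$k$-flat} is an element of $\Aff(k,G)$, the set of all affine maps $\F^k\to G$, injective or not. Random choices are uniform and independent unless stated otherwise. Inner products and $L^r$ norms of functions are normalized as averages. A function is \emph{$1$-bounded} if its modulus is at most $1$. The letter $K$ denotes a sufficiently large integer depending only on $p$.

\subsection{Uniformity norms and polynomials}

A \emph{$D$-cube} is a flat $c\in\Aff(D,G)$, written $c=(x;h)$ with \emph{base} $x\in G$ and $h\in G^D$. Its vertices are $c(\omega)=x+\omega\cdot h$ for $\omega\in\{0,1\}^D$. For $z\in\C$, let $z^{[\omega]}$ be $z$ if $|\omega|$ is even and $\bar z$ otherwise. For $\phi$ with values in an abelian group and $\psi$ with values in $\C$, put
\[
\partial\phi(c)=\sum_{\omega}(-1)^{|\omega|}\phi(c(\omega)),\qquad
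\Delta\psi(c)=\prod_\omega\psi(c(\omega))^{[\omega]} .
\]
The Gowers norm~\cite{G} is given by $\|\psi\|_{U^D}^{2^D}=\E_c\Delta\psi(c)$. It is non-decreasing in $D$.

Let $\Poly_d(G,Z)$ be the space of classical polynomial maps of degree at most $d$. These are exactly the maps $Q$ with $\partial Q=0$ on all $(d+1)$-cubes. For such a map and a $d$-cube $(x;h)$, the value $\partial Q(x;h)$ is multilinear in $h$.

Let $\cA_j$ be the convex hull of the \emph{dual functions}
\[
x\mapsto\E_{h\in G^{j+1}}\prod_{\omega\in\{0,1\}^{j+1}\setminus\{0\}}f_\omega(x+\omega\cdot h),\qquad f_\omega\text{ $1$-bounded}.
\]
It plays the role of Tao's uniformly almost periodic functions~\cite{T}. The Gowers--Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:dual}
|\langle g,a\rangle|\le\|g\|_{U^{j+1}}\qquad(a\in\cA_j).
\end{equation}
The set $\cA_j$ is closed under translation, conjugation and multiplication by scalars of modulus at most $1$. It is also closed under products: the product of the dual functions of $(f_\omega)$ and $(f'_\omega)$ is the average over $h'$ of the dual functions of $(f_\omega f'_\omega(\cdot+\omega\cdot h'))$.

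A kernel $M:G^2\to\C$ acts by $M\xi(x)=\E_yM(x,y)\xi(y)$. For $j\ge1$, let $\cK_j$ be the set of kernels such that $x\mapsto M(x,x+u)$ lies in $\cA_{j-1}$ for every $u$. By the remarks above, $\cK_j$ is convex and closed under transposition, conjugation and composition.

\subsection{Uniformity over linear forms}

The next lemma is the Cauchy--Schwarz bound of Green and Tao~\cite{GT}, together with the observation that the complexity of an affine pattern is logarithmic in its size.

\begin{lemma}\label{lem:count}
Let $a_1,\dots,a_r\in\F^q$ be distinct, with $r\le q$, and let $D>p\ln q$. For $1$-bounded $f_1,\dots,f_r$,
\[
\Big|\E_{X\in\Aff(q,G)}\prod_if_i(X(a_i))\Big|\le\min_i\|f_i\|_{U^D}.
\]
\end{lemma}
\begin{proof}
Fix $i$, and choose random affine forms $\lambda_1,\dots,\lambda_D$ with $\lambda_t(a_i)=1$. Since $q(1-1/p)^D<1$, for some choice every other $a_j$ is a zero of some $\lambda_t$. Replace $X$ by $X+\sum_t\lambda_th_t$ with $h\in G^D$ random. The $i$th factor becomes $f_i(X(a_i)+\sum_th_t)$, and each other factor is independent of some $h_t$. Apply Cauchy--Schwarz once in each $h_t$.
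\end{proof}

\subsection{Useful claims}

\begin{claim}\label{cl:sample}
Let $t:\Aff(k,G)\to\C$ be $1$-bounded with mean $\bar t$. Let $A\in\Aff(m,G)$ and $B\in\Aff(k,\F^m)$ be random, and let $U:\F^m\to G$ be a random linear map.
\begin{itemize}
\item[(a)] The flat $A\circ B$ is within statistical distance $p^{k-m}$ of uniform.
\item[(b)] $\E_A|\E_Bt(A\circ B)-\bar t|^2\le4p^{2k+2-m}$.
\item[(c)] $\E_U|\E_Bt(X+U\circ B)-\bar t|^2\le4p^{2k+2-m}$ for every fixed $X\in\Aff(k,G)$.
\end{itemize}
\end{claim}
\begin{proof}
The probability that $r$ random vectors in $\F^m$ are linearly dependent is at most $p^{r-m}$. If $B$ is injective then $A\circ B$ is uniform, which gives (a). For (b) and (c), expand the square using two copies $B,B'$. When their $2k+2$ coefficient vectors are linearly independent, the two resulting flats are independent and uniform.
\end{proof}

\begin{claim}\label{cl:phase}
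Let $v,v'$ be complex vectors with $|v_a\overline{v_b}-v'_a\overline{v'_b}|\le\kappa^2$ for all $a,b$. Then $\|v-\theta v'\|_\infty\le3\kappa$ for some $\theta$ with $|\theta|=1$.
\end{claim}
\begin{proof}
Let $r=\|v'\|_\infty=|v'_b|$, so that $\|v\|_\infty^2\le r^2+\kappa^2$. If $r\le\kappa$, any $\theta$ works. Otherwise rotate both vectors so that $v_b,v'_b>0$. Then $|v_b-r|\le\kappa^2/r$, and
$r|v_a-v'_a|\le|v_a||r-v_b|+|v_av_b-v'_ar|\le(\sqrt2+1)\kappa^2$.
\end{proof}

An \emph{array} consists of a $D$-cube $c$ and a tuple $H\in\Aff(D,G)^D$. Its \emph{columns} are the cubes $(c(\nu);H(\nu))$ and its \emph{rows} are the cubes $c+\omega\cdot H$, for $\nu,\omega\in\{0,1\}^D$. Every function of the form $\rho=\partial\phi$ satisfies the \emph{array identity}
\begin{equation}\label{eq:array}
\sum_\nu(-1)^{|\nu|}\rho(c(\nu);H(\nu))=\sum_\omega(-1)^{|\omega|}\rho(c+\omega\cdot H).
\end{equation}
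If $c$ is fixed and $H$ is random, then each row with $\omega\ne0$ is uniform, and each column is uniform subject to its base.

An array whose zeroth row and column are $(x;h)$ and $(x;h')$ is a \emph{bridge} between these two cubes. Its other rows and columns are its \emph{inner cubes}. For fixed $x$, random $h,h'$ and a random bridge, each inner cube is uniform.

We first recall the self-correction argument of~\cite{AKKLR}, in vector-valued form.

\begin{lemma}\label{lem:ldt}
If $\phi:G\to Z$ has $\partial\phi\ne0$ on an $\eta$ fraction of the $D$-cubes, then $\phi$ is within distance $4^{D+1}\eta$ of $\Poly_{D-1}(G,Z)$.
\end{lemma}
\begin{proof}
We may assume $\eta<4^{-D-1}$. Using a random bridge, $\Pr_{h,h'}[\partial\phi(x;h)\ne\partial\phi(x;h')]\le2^{D+1}\eta$ for each $x$. So $\partial\phi(x;h)$ takes a single value $e(x)$ with probability at least $1-2^{D+1}\eta$, and it follows that $\Pr[e(x)\neq0]\le2\eta$. For any cube $c$, the union bound gives an $H$ for which $\partial\phi$ equals $e(c(\nu))$ on each column $\nu$ and vanishes on each nonzero row. By \eqref{eq:array}, $\partial e(c)=\partial\phi(c)$. Thus $\phi-e$ is a polynomial.
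\end{proof}

For $\rho:\Aff(D,G)\to Z$, write $\err(\rho,\phi)=\Pr_c[\partial\phi(c)\ne\rho(c)]$. Put
\[
N_1=p^{D+1},\qquad N_0=4^{D+1}N_1,\qquad S=(D+1)N_0 .
\]
Call $X\in\Aff(S,G)$ \emph{solvable} if some $y:\F^S\to Z$ has $\partial y(B)=\rho(X\circ B)$ for all injective $B\in\Aff(D,\F^S)$.

\begin{lemma}[Local solvability]\label{lem:cob}
Let $n\ge S$, and let $\tau$ be the fraction of $S$-flats that are not solvable. Then some $\phi:G\to Z$ has $\err(\rho,\phi)\le2^{O(D)}(\tau+p^{D-n})$.
\end{lemma}
\begin{proof}
Put $\tau_1=2N_0\tau+p^{D-n}$ and $\tau_2=2^{D+2}\tau_1$. We find $\phi$ with error at most $\tau_2$ under the assumption $\tau_2\le4^{-D-2}$; otherwise the bound is trivial. Say that a set of cubes is \emph{satisfiable} for $\rho$ if some $\phi$ has $\partial\phi=\rho$ on that set.

\emph{Step 1: good cubes.} Call $c$ \emph{good} if it is injective and $\rho$ satisfies \eqref{eq:array} for all but a $1/(2N_0)$ fraction of $H$. A random array is the image under a random $S$-flat of a fixed array in $\F^S$ with injective rows and columns. So it violates \eqref{eq:array} with probability at most $\tau$, and all but a $\tau_1$ fraction of the cubes are good.

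Any $N_0$ good cubes $c_i$ are satisfiable. To see this, write $c_i=X\circ B_i$ with $X\in\Aff(S,G)$ injective, and choose $H\in\Aff(S,G)^D$ at random. With probability at least $1/2-2^D\tau>0$, each flat $X+\omega\cdot H$ with $\omega\ne0$ has a solution $y_\omega$, and \eqref{eq:array} holds for each array $(c_i,H\circ B_i)$. Then
\[
y(a)=\rho(X(a);H(a))-\sum_{\omega\ne0}(-1)^{|\omega|}y_\omega(a)
\]
has $\partial y(B_i)=\rho(c_i)$ for all $i$. Transfer $y$ to $G$ by the injection $X$.

\emph{Step 2: extension to all cubes.} Call a point \emph{good} if at least half of the cubes based at it are good. At most a $2\tau_1$ fraction of the points are bad. Let $\cG$ be the set of good cubes all of whose vertices are good. It omits at most a $\tau_2$ fraction of the cubes. For each $x\in G$, choose an \emph{anchor} $(x;h_x)$ such that:
\begin{itemize}
\item its vertices with $\omega\ne0$ are good points;
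\item if $x$ is good, then the anchor is a good cube, and hence lies in $\cG$;
\item for all but a $2^{-D-1}$ fraction of $h'$, some bridge between $(x;h_x)$ and $(x;h')$ has all its inner cubes in $\cG$.
\end{itemize}
A random $h_x$ violates these conditions with probability at most $\tau_2$, $1/2$ and $4^{D+1}\tau_2$ respectively, so anchors exist.

Let $\cG^+$ consist of $\cG$ and the anchors. Let $\rho'$ equal $\rho$ on $\cG$ and $0$ on the anchors of bad points. Any $N_0$ members of $\cG^+$ are satisfiable for $\rho'$: satisfy those in $\cG$, and then adjust the value at each bad point, which occurs only as the base of its own anchor.

Now take any cube $c$. Since $2^D\tau_2+1/2<1$, there is an $H$ for which all nonzero rows lie in $\cG$ and every column is bridged, with inner cubes in $\cG$, to the anchor at its base. By \eqref{eq:array}, the functional $\phi\mapsto\partial\phi(c)$ is therefore a signed sum of at most $4^{D+1}$ functionals $\phi\mapsto\partial\phi(c')$ with $c'\in\cG^+$. Fix one such expression for each $c$, using the trivial one when $c\in\cG$. Let $\rho^*(c)$ be the corresponding signed sum of the values $\rho'(c')$. Then $\rho^*=\rho$ on $\cG$, and any $N_1$ cubes are satisfiable for $\rho^*$. In particular $\rho^*$ satisfies every array identity.

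\emph{Step 3: an exact solution.} We show by induction on dimension that every linear subspace $W\le G$ carries a function $\phi_W$ with $\partial\phi_W=\rho^*$ on all cubes in $W$. If $\dim W<D$, this is a linear system in at most $p^{D-1}$ unknowns. Were it inconsistent, some $p^{D-1}+1\le N_1$ of its equations would already be inconsistent.

Otherwise take a basis $(e_i)$ of $W$, and put $H_i(x)=-x_ie_i$ for $i\le D$. For $\omega\ne0$, the map $x\mapsto x+\omega\cdot H(x)$ sends $W$ onto a proper subspace $W_\omega$. Set
\[
\phi_W(x)=\rho^*(x;H(x))-\sum_{\omega\ne0}(-1)^{|\omega|}\phi_{W_\omega}(x+\omega\cdot H(x)).
\]
The identity \eqref{eq:array} for the array $(c,H\circ c)$ gives $\partial\phi_W(c)=\rho^*(c)$. Finally take $\phi=\phi_G$.
\end{proof}

\section{A decomposition theorem}\label{sec:decomp}

In this section $d\ge1$ is fixed and $D=d+1$.

\begin{definition}
A \emph{chain} of length $\ell$ and width $C$ is a sequence $\Phi=(\phi_1,\dots,\phi_\ell)$ of functions $G\to\F^C$, together with \emph{rules} $\rho_1,\dots,\rho_\ell$. The rule $\rho_i$ takes the values of $\Phi_{<i}=(\phi_1,\dots,\phi_{i-1})$ at the vertices of a $D$-cube and returns an element of $\F^C$. The \emph{error} of the chain is $\sum_i\eta_i$, where
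$\eta_i=\Pr_c[\partial\phi_i(c)\ne\rho_i(\Phi_{<i}\circ c)]$.
\end{definition}

Chains may be padded with zeros. They may be \emph{joined} level by level, in which case the widths add and the error is at most the sum of the errors. Composing a chain with an affine bijection preserves its error.

\begin{theorem}\label{thm:decomp}
Let $0\le j\le d$ and $N\ge2^D$. Let $\cB$ be a partition of $G$, and let $(g_i)$ be a family of at most $2^N$ functions, each $1$-bounded. Then there is a chain $\Phi$ of length $jd$, width at most $2^{N^{K^j}}$ and error at most $2^{-N}$ such that
\[
\big\|g_i-\E[g_i\mid\cB,\Phi]\big\|_{U^{j+1}}\le2^{-N}\qquad\text{for all }i .
\]
\end{theorem}

If $\cB$ is trivial and $g_i\in\cA_j$, then the conclusion and \eqref{eq:dual} give
\begin{equation}\label{eq:l2}
\|g_i-\E[g_i\mid\Phi]\|_2^2=\langle g_i-\E[g_i\mid\Phi],g_i\rangle\le2^{-N}.
\end{equation}

\subsection{Functions with derivatives of lower order}

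\begin{lemma}\label{lem:pure}
Let $j\ge1$, and let $g$ be $1$-bounded with $\|g\|_{U^{j+1}}^{2^{j+1}}\ge\delta>0$. There is a $1$-bounded $\psi$ with $|\langle g,\psi\rangle|\ge\delta$ and $\|\psi\|_{U^{j+1}}\ge\delta^5$ that has the following property. For every $u\in G$ and every integer $t\ge1$, the function $x\mapsto\psi(x)\overline{\psi(x+u)}$ is uniformly within $2^{-t}$ of a member of $\delta^{-4t-4}\cA_{j-1}$.
\end{lemma}
\begin{proof}
For $j=1$, take the character at which $g$ has its largest Fourier coefficient. Now let $j\ge2$, and for a random $(j+1)$-cube $c$ define
\[
\Lambda(\xi_0,\xi_1,\xi_2)=\E_c\ \xi_0(c(0))\,\xi_1(c(e_1))\,\xi_2(c(e_2))\prod_{\omega\notin\{0,e_1,e_2\}}g(c(\omega))^{[\omega]} .
\]
Let $\lambda$ be the maximum of $|\Lambda|$ over triples of unit vectors in $L^2$, and suppose $\Lambda(\psi_0,\psi_1,\psi_2)=\lambda$ for such a triple. The points $c(0),c(e_1),c(e_2),c(e_3)$ are independent and uniform, so $\delta\le\lambda\le1$. By maximality, $\lambda\overline{\psi_0}(x)$ is the expectation of the other factors given $c(0)=x$. Hence $\lambda\psi_0$ is $1$-bounded, and the same holds for $\lambda\psi_1$ and $\lambda\psi_2$.

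For $i=1,2,3$, let $A_i(y,x)$ be the expectation, given $c(e_i)=y$ and $c(0)=x$, of the product of the factors of $\Lambda(\psi_0,\psi_1,\psi_2)$ at all vertices other than $0$ and $e_i$. Pairing the vertices along direction $i$ shows that
\[
\lambda A_1,\ \lambda A_2,\ \lambda^2A_3\in\cK_j .
\]
By independence we also have $|A_3|\le\|\psi_1\|_1\|\psi_2\|_1\le1$.

For $i=1,2$, the operator $A_i$ has norm $\lambda$ and $A_i\psi_0=\lambda\overline{\psi_i}$. So the positive semidefinite operator
\[
M=\frac{A_1^*A_1+A_2^*A_2}{2\lambda^2}\in\lambda^{-4}\cK_j
\]
fixes $\psi_0$. We claim that $M$ has norm at most $1/2$ on $\psi_0^\perp$.

Let $\xi\perp\psi_0$ be a unit vector. For $i=1,2$ put $\sigma_i=\|A_i\xi\|_2$ and $\xi_i=\overline{A_i\xi}/\sigma_i$, with $\xi_i=0$ if $\sigma_i=0$. Since $\psi_0$ is an eigenvector of $A_i^*A_i$, we have $\xi_i\perp\psi_i$. Take real numbers $s,s_1,s_2$ with $s_1^2+s_2^2=1$, and average over $\zeta$ on the unit circle:
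\[
\E_\zeta\Lambda\big(\psi_0+s\zeta\xi,\ \psi_1+ss_1\bar\zeta\xi_1,\ \psi_2+ss_2\bar\zeta\xi_2\big)=\lambda+s^2(s_1\sigma_1+s_2\sigma_2).
\]
By maximality and orthogonality, the left side is at most $\lambda(1+s^2+O(s^4))$. Letting $s\to0$ and optimizing over $s_1,s_2$ gives $\sigma_1^2+\sigma_2^2\le\lambda^2$, which proves the claim. Thus $\|M^t-\Pi\|_{\mathrm{op}}\le2^{-t}$, where $\Pi$ is the orthogonal projection onto $\psi_0$.

Put $\psi=A_3\psi_0$. This function is $1$-bounded, and $\langle\psi,g\rangle=\lambda$. Taking $c(e_3)$ as the base of the cube shows that $\lambda^3\psi\in\cA_j$. So \eqref{eq:dual} gives $\lambda^2\le\|\psi\|_2^2\le\lambda^{-3}\|\psi\|_{U^{j+1}}$.

Finally, $\psi(x)\overline{\psi(y)}$ is the kernel of $A_3\Pi A_3^*$. The rows of $A_3$ have $L^2$ norm at most $1$. This kernel is therefore uniformly within $2^{-t}$ of $A_3M^tA_3^*\in\lambda^{-4t-4}\cK_j$.
\end{proof}

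\subsection{Proof of Theorem~\ref{thm:decomp}}

For $j=0$ take the empty chain. Let $j\ge1$, assume the theorem for $j-1$, and put
\[
\delta=2^{-(N+1)2^D},\qquad \eta=2^{-2N}\delta^2 .
\]
Note that $\log(1/\delta)\le2N^2$.

\begin{claim}\label{cl:inverse}
Let $g$ be $1$-bounded with $\|g\|_{U^{j+1}}^{2^{j+1}}\ge\delta$. For some $N'=O(N^5)$, there is a chain of length $jd$, width at most $p\,2^{(N')^{K^{j-1}}}$ and error at most $\eta$, and a $1$-bounded function $b$ of this chain, such that $|\langle g,b\rangle|\ge\delta/2$.
\end{claim}

The theorem follows from the claim by the energy increment argument of Frieze and Kannan~\cite{FK}. Start with the zero chain. While some $g_i$ violates the conclusion, apply the claim to $g=(g_i-\E[g_i\mid\cB,\Phi])/2$ and join the resulting chain to $\Phi$. This increases $\sum_i\|\E[g_i\mid\cB,\Phi]\|_2^2$ by at least $\delta^2$, so there are at most $2^N\delta^{-2}$ rounds. The final error is at most $2^{-N}$. The final width is at most $2^{N^{K^j}}$ when $K$ is large, because $N\ge4$.

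\begin{proof}[Proof of Claim~\ref{cl:inverse}]
Take $\psi$ from Lemma~\ref{lem:pure}, and let $\mu=\|\psi\|_{U^D}^{2^D}\ge\delta^{5\cdot2^D}$. Choose $\kappa=2^{-O(N^3)}$ so that the numbers $\kappa_1=2^{D+3}\kappa/\mu$ and $\kappa_2=3^{pd}\kappa_1$ satisfy
\[
2^{D+1}\kappa_2\le\min\{p^{-d},\eta/(2d)\}.
\]
We use two distributions on $D$-cubes: the uniform one, and that of $(x;h,\dots,h)$ for random $x,h\in G$. In both, each vertex is uniform.

\emph{Step 1: extracting a phase.} By Claim~\ref{cl:sample}(c) and Chebyshev's inequality, for some $s=O(N^3)$ there is a linear map $U:\F^s\to G$ such that
\begin{equation}\label{eq:bv}
\Big|\E_{B\in\Aff(D,\F^s)}\Delta\psi(c+U\circ B)-\mu\Big|\le\kappa
\end{equation}
fails with probability at most $\kappa$ under each of the two distributions.

Put $v(x)=(\psi(x+Uz))_{z\in\F^s}$ and $t=\lceil\log(4/\kappa^2)\rceil$. Each of the $p^{2s}$ functions $v_z\overline{v_{z'}}$ is uniformly within $\kappa^2/4$ of $\delta^{-4t-4}a_{z,z'}$ for some $a_{z,z'}\in\cA_{j-1}$. Apply the induction hypothesis to the functions $a_{z,z'}$, with $N'=O(N^5)$ so large that
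\[
2^{-N'}\le\min\big\{\eta/(2p),\ \kappa\,p^{-2s}(\delta^{4t+4}\kappa^2/4)^2\big\}.
\]
We obtain a chain $\Psi$ of length $(j-1)d$. By \eqref{eq:l2} and Chebyshev's inequality, there is a set $\Omega$ of density at least $1-\kappa$ on which every $v_z\overline{v_{z'}}$ is within $\kappa^2/2$ of a function of $\Psi$.

On each level set of $\Psi$ that meets $\Omega$, let $w$ be the value of $v$ at one chosen point of the intersection. On the other level sets put $w=0$. Thus $w$ is a function of $\Psi$. By Claim~\ref{cl:phase}, there is a function $\theta$ of modulus $1$ on $G$ with
\[
\|v(x)-\theta(x)w(x)\|_\infty\le3\kappa\qquad(x\in\Omega).
\]
Let $W(c)=\E_B\prod_\omega w_{B(\omega)}(c(\omega))^{[\omega]}$, which is a function of $\Psi\circ c$. If all vertices of $c$ lie in $\Omega$ and \eqref{eq:bv} holds, then $|\Delta\theta(c)W(c)-\mu|\le2^{D+2}\kappa$. Put $\sigma=\overline W/|W|$, with $\sigma=1$ where $W=0$. We conclude that
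\begin{equation}\label{eq:theta}
|\Delta\theta(c)-\sigma(c)|\le\kappa_1
\end{equation}
except with probability $\kappa_1$, under each of the two distributions.

\emph{Step 2: making the phase discrete.} In the ring $\Z[T]/(T^p-1)$, expanding $(1+(T-1))^p=1$ gives $p(T-1)=(T-1)^2r(T)$, where $r(T)=-\sum_{i=2}^p\binom pi(T-1)^{i-2}$. Hence $p^d(T-1)=r(T)^d(T-1)^D$. Reading $T$ as translation by $h$, we obtain integers $r_i$ with $\sum_i|r_i|\le3^{pd}$ and
\[
\big(\theta(x+h)/\theta(x)\big)^{p^d}=\prod_{i\in\F}\Delta\theta(x+ih;h,\dots,h)^{r_i}.
\]
Apply \eqref{eq:theta} to these $p$ cubes, and then fix a suitable value of $y=x+h$. For all but a $p\kappa_1\le\kappa_2$ fraction of $x$, the number $\theta(x)^{p^d}$ is within $\kappa_2$ of a function of modulus $1$ of
\[
\Psi'(x)=\big(\Psi((1-i)x+iy)\big)_{i\in\F\setminus\{1\}} .
\]
Here $\Psi'$ is a join of $p-1$ chains, one of which is $\Psi$, and its error is at most $\eta/2$. Let $\beta$ be a $p^d$-th root of that function of $\Psi'$, chosen to be a function of $\Psi'$ as well. Rounding $\theta/\beta$ gives $\phi:G\to\Z/p^d\Z$ with
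\[
|\theta-\beta\exp(2\pi i\phi/p^d)|\le\kappa_2
\]
outside a set of density $\kappa_2$.

\emph{Step 3: the new levels.} By \eqref{eq:theta}, for all but a $2^{D+1}\kappa_2$ fraction of the cubes, $\exp(2\pi i\,\partial\phi(c)/p^d)$ is within $2^{D+1}\kappa_2\le p^{-d}$ of $\sigma(c)/\Delta\beta(c)$. Distinct $p^d$-th roots of unity are at distance at least $4p^{-d}$. So on these cubes $\partial\phi(c)$ is given by a fixed function of $\Psi'\circ c$.

Write $\phi=\sum_{i<d}p^i\phi^{(i)}$ in base $p$. The value $\partial\phi(c)$ and the lower digits at the vertices of $c$ together determine $\partial\phi^{(i)}(c)$ modulo $p$. Appending $\phi^{(0)},\dots,\phi^{(d-1)}$ to $\Psi'$ therefore gives a chain of length $jd$ and error at most $\eta/2+d\,2^{D+1}\kappa_2\le\eta$.

The function $b=w_0\beta\exp(2\pi i\phi/p^d)$ is a $1$-bounded function of this chain. Since $\psi=v_0$, we have $\|\psi-b\|_1\le6\kappa_2\le\delta/2$, and the claim follows.
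\end{proof}

\section{Sampling optimization problems}\label{sec:sampling}

A \emph{$k$-test} on $G$ with alphabet $Z$ is a real function $T(X,z)$ of a flat $X\in\Aff(k,G)$ and an assignment $z:\F^k\to Z$. It is \emph{$L$-Lipschitz} if $|T(X,z)-T(X,z')|\le L\dist(z,z')$ for all $X,z,z'$. For $\phi:G\to Z$, put
\[
\val(T,\phi)=\E_XT(X,\phi\circ X),\qquad\opt_d(T)=\max_{Q\in\Poly_d(G,Z)}\val(T,Q).
\]
If $T$ is $L$-Lipschitz, then so is $\val(T,\cdot)$.

A flat $A\in\Aff(m,G)$ induces a test on $\F^m$ by $A^*T(B,z)=T(A\circ B,z)$. Similarly we write $A^*\rho(c)=\rho(A\circ c)$. Let $E_d=2^{K3^d}$.

\begin{theorem}\label{thm:poly}
Let $d\ge0$ and $N\ge\max\{2,C,k\}$. Let $T$ be a $k$-test with alphabet $\F^C$ and $|T|\le p^N$. If $n\ge m\ge N^{E_d}$, then
\[
\E_{A\in\Aff(m,G)}|\opt_d(A^*T)-\opt_d(T)|\le p^{-N}.
\]
\end{theorem}

Theorem~\ref{thm:rm} follows by Markov's inequality. Take $k=0$, $C=1$ and $N=\lceil2\log(1/\eps)\rceil$, and let $T(X,z)$ be the indicator of $f(X(0))=z(0)$.

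We prove Theorem~\ref{thm:poly} together with the following lemma. It says that a local solution can be lifted if its derivatives are prescribed in advance.

\begin{lemma}\label{lem:lift}
For $d\ge0$ there is a constant $c_d\le2^{2^{O(d+1)}}$ with the following property. Let $N$ and $T$ be as in Theorem~\ref{thm:poly}, and suppose that $T$ is $L$-Lipschitz with $L\le p^N$. Let $\rho:\Aff(d+1,G)\to\F^C$, and let $n\ge m\ge N^{2E_d}$. Then
\[
\E_{A\in\Aff(m,G)}\ \max_{y:\F^m\to\F^C}\big[\val(A^*T,y)-c_dL\err(A^*\rho,y)\big]\le\max_{\phi:G\to\F^C}\val(T,\phi)+p^{-N}.
\]
\end{lemma}

We deduce the lemma in degree $d$ from the theorem in degree $d$. We then deduce the theorem in degree $d$ from both statements in degree $d-1$.

\subsection{Proof of Lemma~\ref{lem:lift}}

Let $D=d+1$. Lemma~\ref{lem:cob} gives $\phi_0$ with $\err(\rho,\phi_0)\le b(\tau+p^{D-n})$, where $b=2^{O(D)}\ge1$. Let $\tau_A$ be the fraction of $B\in\Aff(S,\F^m)$ for which $A\circ B$ is not solvable. For any $y$, try $y\circ B$ as a solution and take a union bound over the injective cubes in $\F^S$. This gives $\tau_A\le p^{S(D+1)}\err(A^*\rho,y)$. Hence, for every $y$,
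\[
\err(A^*\rho,\phi_0\circ A)\le b\,p^{S(D+1)}\err(A^*\rho,y)+\xi(A),
\]
where
\[
\xi(A)=b|\tau-\tau_A|+b\,p^{D-n}+|\err(A^*\rho,\phi_0\circ A)-\err(\rho,\phi_0)| .
\]
By Claim~\ref{cl:sample}(b), $\E\xi\le5b\,p^{S+1-m/2}$.

Put $c_d=4^{D+1}(1+b\,p^{S(D+1)})$. By Lemma~\ref{lem:ldt} applied to $y-\phi_0\circ A$, there is a polynomial $Q$ of degree at most $d$ with
\[
\dist(y,\phi_0\circ A+Q)\le c_d\err(A^*\rho,y)+4^{D+1}\xi(A).
\]
So the maximum in the lemma is at most $\opt_d(A^*T')+4^{D+1}L\xi(A)$, where $T'(X,z)=T(X,\phi_0\circ X+z)$. The second term has mean at most $p^{-N}/2$. By Theorem~\ref{thm:poly} with $N^2$ in place of $N$, the first has mean at most $\opt_d(T')+p^{-N}/2$. Finally, $\opt_d(T')\le\max_\phi\val(T,\phi)$. \qed

\subsection{Proof of Theorem~\ref{thm:poly}}

For $d=0$, sum the deviations given by Claim~\ref{cl:sample}(b) over the $p^C$ constant maps. Now let $d\ge1$. Restricting an optimal polynomial and using Claim~\ref{cl:sample}(b) gives $\E(\opt_d(T)-\opt_d(A^*T))_+\le2p^{N+k+1-m/2}$. So it suffices to prove
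\begin{equation}\label{eq:goal}
\E_A\opt_d(A^*T)\le\opt_d(T)+p^{-N}/2 .
\end{equation}
After adding dummy coordinates, we may assume $d<k\le N+d$. Put
\[
\cR=\Poly_d(\F^k,Z),\quad \eps'=p^{-N}/20,\quad\beta=\eps'/|\cR|,\quad V=4^{d+3}p^{N+k},\quad L=2Vp^k .
\]

Write $\ee(t)=\exp(2\pi it/p)$. For $z\in\cR$, expand $T(X,z)=\sum_\ell T_\ell(X)\ee(\ell(z))$ over the linear functionals $\ell$ on $\cR$, so that $|T_\ell|\le p^N$. For each $\ell$ fix a representation $\ell(z)=\sum_{a\in\F^k}\ell_a\cdot z(a)$ with $\ell_a\in Z$. This extends $\ell$ to all assignments. For a monomial $M$ on $\F^k$ of degree at most $d$, put
\[
\chi(\ell,M)=\sum_aM(a)\ell_a\in Z .
\]

A \emph{guess} $\sigma$ is a list $(\ell_1,M_1),\dots,(\ell_r,M_r)$ for which the vectors $\chi_i=\chi(\ell_i,M_i)$ are linearly independent. It defines a surjection $\pi_\sigma:Z\to\F^r$ by $v\mapsto(\chi_i\cdot v)_i$. It also defines a $k$-test $T_\sigma$ with alphabet $\F^r$, as follows. If $w\in\Poly_d(\F^k,\F^r)$, then $T_\sigma(X,w)$ is the average of $T(X,z)$ over the $z\in\cR$ with $\pi_\sigma z=w$. Otherwise $T_\sigma(X,w)=-V$. This test is $L$-Lipschitz.

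\begin{claim}\label{cl:generic}
For every guess $\sigma$ and every $\phi:G\to\F^r$, we have $\val(T_\sigma,\phi)\le\opt_d(T)+\eps'$.
\end{claim}
\begin{proof}
Let $\zeta$ be the probability that $\phi\circ X$ is not a polynomial of degree at most $d$. Since $k>d$, Lemma~\ref{lem:ldt} gives $Q'\in\Poly_d(G,\F^r)$ within distance $4^{d+2}\zeta$ of $\phi$. Then
\[
\val(T_\sigma,\phi)-\val(T_\sigma,Q')\le2p^{N+k}4^{d+2}\zeta-(V-p^N)\zeta\le0 .
\]
Choose $Q\in\Poly_d(G,Z)$ at random subject to $\pi_\sigma Q=Q'$. If $X$ is injective, then $Q\circ X$ is uniform among the $z\in\cR$ with $\pi_\sigma z=Q'\circ X$. So $\val(T_\sigma,Q')\le\E\val(T,Q)+2p^{N+k-n}$.
\end{proof}

For the next two claims, fix $A$ and a polynomial $Q$ attaining $\opt_d(A^*T)$. Put
\[
b_\ell=\E_{B\in\Aff(k,\F^m)}T_\ell(A\circ B)\,\ee(\ell(Q\circ B)),
\]
and call $\ell$ \emph{heavy} if $|b_\ell|\ge\beta$. Choose the guess $\sigma$ so that each $\ell_i$ is heavy and the $\chi_i$ span all the vectors $\chi(\ell,M)$ with $\ell$ heavy.

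\begin{claim}\label{cl:heavy}
$\val(A^*T_\sigma,\pi_\sigma Q)\ge\opt_d(A^*T)-\eps'$.
\end{claim}
\begin{proof}
The averaging that defines $T_\sigma$ keeps exactly those Fourier terms for which $\ell$ vanishes on $\Poly_d(\F^k,\ker\pi_\sigma)$. This space is spanned by the maps $Mv$ with $v\in\ker\pi_\sigma$, and $\ell(Mv)=\chi(\ell,M)\cdot v$. So all heavy terms are kept. The other terms contribute at most $|\cR|\beta$.
\end{proof}

Let $U:\F^s\to\F^m$ be a random linear map. Let $u:\F^s\to G$ be its composition with the linear part of $A$. Expand formally
\[
Q(x+Uz)-Q(x)=\sum_{J\in I}z^JP_J(x),
\]
where $I$ indexes the monomials of degrees $1,\dots,d$ in $s$ variables. The \emph{advice} $P=(P_J)_{J\in I}$ lies in $\Poly_{d-1}(\F^m,Z^I)$.

\begin{claim}\label{cl:decode}
For some $s=N^{O(d^2)}$ there are functions $\rho_{\sigma,u}$, which depend on $T,\sigma,u$ but not otherwise on $A,Q,U$, such that every $d$-cube $c$ in $\F^m$ satisfies
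\[
\Pr_U\big[\partial(\pi_\sigma Q)(c)\ne\rho_{\sigma,u}(A\circ c,P\circ c)\big]\le\frac{\eps'}{c_{d-1}L}.
\]
Here $P\circ c$ is regarded as a function on all of $\F^d$.
\end{claim}
\begin{proof}
We decode each coordinate separately. Let $(\ell,M)$ be an entry of $\sigma$. Write $M=\lambda_1\cdots\lambda_d$, where each $\lambda_t$ is a coordinate function or the constant $1$. For $c=(x;h)$ and $\omega\in\{0,1\}^d$, define the $k$-flat
\[
B_\omega(a)=c\big(\omega_1\lambda_1(a),\dots,\omega_d\lambda_d(a)\big).
\]
By multilinearity of $\partial Q$,
\begin{equation}\label{eq:top}
\sum_\omega(-1)^{|\omega|}\ell(Q\circ B_\omega)=\sum_a\ell_a\cdot\partial Q\big(x;\lambda_1(a)h_1,\dots,\lambda_d(a)h_d\big)=\chi(\ell,M)\cdot\partial Q(c).
\end{equation}
Consider
\[
Y_\omega=\E_{B\in\Aff(k,\F^s)}T_\ell(A\circ B_\omega+u\circ B)\ \ee\Big(\sum_a\sum_{J\in I}B(a)^J\,\ell_a\cdot P_J(B_\omega(a))\Big).
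\]
This is an explicit function of $\sigma$, $u$, $A\circ c$ and $P\circ c$. The argument of $\ee$ equals $\ell(Q\circ(B_\omega+U\circ B))-\ell(Q\circ B_\omega)$. So by Claim~\ref{cl:sample}(c),
\[
|Y_\omega-b_\ell\,\ee(-\ell(Q\circ B_\omega))|\le\frac{\beta}{p2^d}
\]
except with probability $4p^{2N+2k+2-s}(p2^d/\beta)^2$.

Suppose this holds for all $\omega$. The phase of $b_\ell$ cancels in $\prod_\omega Y_\omega^{[\omega]}$, and $|b_\ell|\ge\beta$. By \eqref{eq:top}, the argument of this product is within $\pi/(2p)$ of the argument of $\ee(-\chi(\ell,M)\cdot\partial Q(c))$. We define the corresponding coordinate of $\rho_{\sigma,u}$ by rounding this argument, with an arbitrary convention in degenerate cases. A union bound over at most $C2^d$ events finishes the proof.
\end{proof}

We now combine the claims. Choose an integer $N'=N^{O(d^3)}$ so that $k$, $s$ and $C|I|$ are at most $N'$, and so that $L$, $V+c_{d-1}L$, $1/\eps'$ and the number of guesses are at most $p^{N'}$. Put
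\[
m_1=(N')^{2E_{d-1}},\qquad m_2=m_1^{E_{d-1}} .
\]
Since $E_d=E_{d-1}^3$ and $K$ is large, $m\ge2m_2$. For every guess $\sigma$ and every linear $u:\F^s\to G$, define an $m_1$-test with alphabet $Z^I$ by
\[
S_{\sigma,u}(X,z)=\max_{y:\F^{m_1}\to\F^r}\Big[\val(X^*T_\sigma,y)-c_{d-1}L\Pr_{c\in\Aff(d,\F^{m_1})}\big[\partial y(c)\ne\rho_{\sigma,u}(X\circ c,z\circ c)\big]\Big].
\]
Then $|S_{\sigma,u}|\le p^{N'}$. For any $\tilde P:G\to Z^I$, apply Lemma~\ref{lem:lift} in degree $d-1$ to the test $T_\sigma$ and the function $c\mapsto\rho_{\sigma,u}(c,\tilde P\circ c)$. Together with Claim~\ref{cl:generic}, this bounds $\val(S_{\sigma,u},\tilde P)$ and gives
\begin{equation}\label{eq:upper}
\opt_{d-1}(S_{\sigma,u})\le\opt_d(T)+2\eps'\qquad\text{for all }\sigma,u .
\end{equation}

In the other direction, fix $A$, and take $Q,\sigma,U,u,P$ as above. At the flat $A\circ B$ use the assignment $y=\pi_\sigma Q\circ B$. Claims~\ref{cl:heavy}, \ref{cl:decode} and~\ref{cl:sample}(a) each cost at most $\eps'$, and give
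\[
\E_U\val(A^*S_{\sigma,u},P)\ge\opt_d(A^*T)-3\eps' .
\]
Restrict $P$ to a random flat $B'\in\Aff(m_2,\F^m)$. By Claim~\ref{cl:sample}(a) again,
\[
\opt_d(A^*T)\le\E_{U,B'}\max_\sigma\opt_{d-1}\big((A\circ B')^*S_{\sigma,u}\big)+4\eps' .
\]

Now let $A$ be random. When the columns of $U$ and of the linear part of $B'$ are linearly independent, $A\circ B'$ and $u$ are independent and uniform. This fails with probability at most $p^{m_2+s-m}$. Hence
\[
\E_A\opt_d(A^*T)\le\E_u\ \E_{A'\in\Aff(m_2,G)}\max_\sigma\opt_{d-1}\big((A')^*S_{\sigma,u}\big)+5\eps' .
\]
For each $u$, apply the theorem in degree $d-1$, with $m_1$ in place of $N$, to each test $S_{\sigma,u}$. The expected deviations sum over $\sigma$ to at most $p^{N'-m_1}\le\eps'$. By \eqref{eq:upper}, the right side is at most $\opt_d(T)+8\eps'$. This proves \eqref{eq:goal}. \qed

\section{Some remarks on testability}\label{sec:tester}

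Fix a $(q,\eps,\gamma)$-tester on $\F^n$, with $n\ge q$. A \emph{randomized function} $g=(g_b)_{b\in[R]}$ assigns a probability distribution on $[R]$ to each point. Ordinary functions are a special case.

Run the tester on the input composed with a random affine bijection. This preserves its guarantees. For fixed coins the tester is a decision tree with at most $R^q$ leaves, and the points queried on the way to any one leaf lie in an affine subspace of dimension $q$. Also, a random $q$-flat is injective except with probability $p^{q-n}$. The acceptance probability is therefore within $R^qp^{q-n}$ of
\[
\acc(g)=\sum_\pi w_\pi\E_{X\in\Aff(q,G)}\prod_{(a,b)\in\pi}g_b(X(a)).
\]
Here each \emph{pattern} $\pi$ is a set of at most $q$ pairs $(a,b)\in\F^q\times[R]$ with distinct points $a$. The weights are non-negative, and $\sum_\pi w_\pi\le R^q$.

With the same weights, this formula defines $\acc(g)$ for randomized functions on any space $\F^k$. Put $D=\lceil p\ln q\rceil+2$. Telescoping and Lemma~\ref{lem:count} give
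\begin{equation}\label{eq:acc}
|\acc(g)-\acc(g')|\le qR^q\max_b\|g_b-g'_b\|_{U^D}.
\end{equation}
For an ordinary function $f$ and a randomized function $g$ on the same space, define
\[
J(f,g)=\E_x\big[1-g_{f(x)}(x)\big]+\frac4\gamma\Big(\alpha+\frac\gamma2-\acc(g)\Big)_+ .
\]

\begin{lemma}\label{lem:round}
If $p^{n-2q}\ge10^4R^{2q}(\eps\gamma)^{-2}$, then $J(f,g)\ge\dist(f,\cP)-1.1\eps$ for every $f:G\to[R]$ and every randomized $g$.
\end{lemma}
\begin{proof}
If $\acc(g)\le\alpha+\gamma/4$, then $J\ge1$. Otherwise sample $g'$ from $g$, independently at each point. The mean of $\acc(g')$ is within $R^qp^{q-n}$ of $\acc(g)$. Its variance is at most $R^{2q}p^{2q-n}$, because two random $q$-flats meet with probability at most $p^{2q-n}$. The mean of $\dist(f,g')$ is the first term of $J$, and its variance is at most $p^{-n}$.

By Chebyshev's inequality, some outcome has $\acc(g')>\alpha+\gamma/8$ and $\dist(f,g')\le J(f,g)+\eps/10$. The symmetrized tester accepts this $g'$ with probability greater than $\alpha$, so $\dist(g',\cP)\le\eps$.
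\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Keep $D$ from Section~\ref{sec:tester}, and put $d=D-1$ and $\ell=d^2$. We define the parameters in the following order:
\begin{align*}
&L_\ell=5qR^q/\gamma,&&L_{i-1}=(1+2^Dc_d)L_i,\\
&N=\max\{2^D,\lceil\log(20L_0/\eps)\rceil\},&&C=2^{N^{K^d}},\\
&k_\ell=C,&&k_{i-1}=k_i^{2E_d}.
\end{align*}
Since $2^{O(d)}=q^{O(1)}$, we have $N\le q^{O(1)}\log(R/\eps\gamma)$, and therefore
\begin{equation}\label{eq:size}
\log k_0=(2E_d)^{\ell}N^{K^d}\le N^{2^{O(d)}}\le\big(\log\tfrac R{\eps\gamma}\big)^{q^{O(1)}}.
\end{equation}
If $n<k_0$, the algorithm reads all of $f$. So assume $n\ge k_0$, and let $Z=\F^C$.

A \emph{template} $\ft$ consists of rules $\rho_1,\dots,\rho_\ell$ for a chain of width $C$, and a map $\Gamma$ from $[R]\times Z^\ell$ to probability distributions on $[R]$ whose entries are multiples of $4^{-N}$. The logarithm of the number of templates is $2^{O(C^2)}$.

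Given $\ft$, we define $k_i$-tests $T_i$ with alphabets $Z^i$, for $i=\ell,\dots,0$, by
\begin{align*}
T_\ell(X,z)&=-J\big(f\circ X,\ \Gamma(f\circ X,z)\big),\\
T_{i-1}(X,z)&=\max_{y:\F^{k_{i-1}}\to Z}\Big[\val\big(X^*T_i,(z,y)\big)-c_dL_i\Pr_{c\in\Aff(D,\F^{k_{i-1}})}\big[\partial y(c)\ne\rho_i(z\circ c)\big]\Big],
\end{align*}
where $\Gamma$ is applied pointwise. By downward induction, $T_i$ is $L_i$-Lipschitz, satisfies $|T_i|\le L_i$, and depends on $X$ only through $f\circ X$. The test $T_0$ has a trivial alphabet, and we put
\[
v(\ft)=\E_{X\in\Aff(k_0,G)}T_0(X).
\]
We will prove the following two statements.
\begin{itemize}
\item[{\bf(i)}] Some template has $v(\ft)\ge-\dist(f,\cP)-\eps/4$.
\item[{\bf(ii)}] Every template has $v(\ft)\le-\dist(f,\cP)+3\eps/2$.
\end{itemize}

Given these, the algorithm reads $f$ on $t=2^{O(k_0)}$ independent random $k_0$-flats. It computes the empirical mean $\hat v(\ft)$ of $T_0$ for every template, and outputs $-\max_\ft\hat v(\ft)$. We have $k_0\ge C^2$ and $L_0/\eps\le C$. So Hoeffding's inequality and a union bound show that, with probability at least $0.99$, every $\hat v(\ft)$ is within $\eps/4$ of $v(\ft)$. The output is then within $2\eps$ of $\dist(f,\cP)$. The number of queries is $tp^{k_0}=2^{O(k_0)}$, which is at most $\mathsf{Q}(q,\eps,\gamma)$ by \eqref{eq:size}.

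\subsection{Proof of (i)}

Let $g\in\cP$ be nearest to $f$. Apply Theorem~\ref{thm:decomp} with $j=d$ to the $R\le2^N$ indicator functions $g_b$, taking for $\cB$ the level sets of $f$. We obtain a chain $\Phi$ of length $\ell$, width $C$ and error at most $2^{-N}$.

Let $\ft$ consist of the rules of $\Phi$ and the following map $\Gamma$. The value $\Gamma(a,z)$ is the distribution of $g(x)$ given $f(x)=a$ and $\Phi(x)=z$, with each entry rounded by at most $4^{-N}$. If the condition is empty, it is arbitrary. Put $\tilde g=\Gamma(f,\Phi)$.

Because we conditioned on $f$, the first term of $J(f,\tilde g)$ is within $4^{-N}$ of $\dist(f,g)$. Moreover $\|\tilde g_b-g_b\|_{U^D}\le2^{1-N}$ for all $b$. By \eqref{eq:acc},
\[
\acc(\tilde g)\ge\alpha+\gamma-R^qp^{q-n}-qR^q2^{1-N}\ge\alpha+\gamma/2 .
\]
By Claim~\ref{cl:sample}(b), a random $k_\ell$-flat $X$ has $\E|\acc(\tilde g\circ X)-\acc(\tilde g)|\le2R^qp^{q+1-k_\ell/2}$. Hence
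\[
\val(T_\ell,\Phi)\ge-\dist(f,\cP)-\eps/10 .
\]
In the definition of $T_{i-1}(X,\Phi_{<i}\circ X)$, take $y=\phi_i\circ X$. By Claim~\ref{cl:sample}(a),
\[
\val(T_{i-1},\Phi_{<i})\ge\val(T_i,\Phi_{\le i})-c_dL_i\eta_i-3L_0p^{k_i-k_{i-1}} .
\]
Summed over $i$, the middle terms contribute at most $L_02^{-N}\le\eps/20$, and the last terms at most $\eps/20$. This proves (i).

\subsection{Proof of (ii)}

Fix any template. We construct $\phi_1,\dots,\phi_\ell:G\to Z$ in turn. Given $\Phi_{<i}$, apply Lemma~\ref{lem:lift}, with $k_i$ in place of $N$ and with $m=k_{i-1}$, to
\[
T(X,y)=T_i\big(X,(\Phi_{<i}\circ X,y)\big),\qquad\rho(c)=\rho_i(\Phi_{<i}\circ c).
\]
The left side of that lemma is exactly $\val(T_{i-1},\Phi_{<i})$. So there is a function $\phi_i$ with
\[
\val(T_i,\Phi_{\le i})\ge\val(T_{i-1},\Phi_{<i})-p^{-k_i}.
\]
After $\ell$ steps we have $\val(T_\ell,\Phi)\ge v(\ft)-\eps/10$.

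Put $\tilde g=\Gamma(f,\Phi)$. By convexity of $(\cdot)_+$, Claim~\ref{cl:sample}(a) and Lemma~\ref{lem:round},
\[
-\val(T_\ell,\Phi)=\E_XJ(f\circ X,\tilde g\circ X)\ge J(f,\tilde g)-\frac4\gamma R^qp^{q-k_\ell}\ge\dist(f,\cP)-1.2\eps .
\]
This proves (ii), and with it Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary~\ref{cor:natural}}

For an oblivious tester, the weights $w_\pi$ and the threshold $\alpha$ do not depend on the dimension. The algorithm above therefore applies the same decision rule to its $t$ flats in dimensions $m$ and $n$. By \eqref{eq:size}, we have $m\ge t(k_0+1)+10$ when $c$ is large.

Run the algorithm on $f\circ A$, with random flats $B_1,\dots,B_t$ in $\F^m$. Whenever the $t(k_0+1)$ points that define these flats are affinely independent, their images under $A$ form a uniform affinely independent tuple in $\F^n$. So $(A\circ B_i)_i$ is within statistical distance $2p^{-10}<0.01$ of a tuple of independent uniform flats. With probability at least $0.97$, the output is then within $2\eps$ of both $\dist(f\circ A,\cP)$ and $\dist(f,\cP)$. \qed

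\end{document}
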